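\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The smallest growth rate on the hyperbolic plane]{The Smallest Growth Rate of a Discrete Group on the Hyperbolic Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exponential growth rate, Fuchsian groups, Lehmer's number, free semigroups}
\subjclass[2020]{20F69, 20H10, 20F55, 11R06}

\begin{abstract}
We prove that Lehmer's number is the smallest exponential growth rate of a non-elementary discrete group of isometries of the hyperbolic plane, over all such groups and all finite generating sets. It is attained only by the reflections in the sides of the $(2,3,7)$ triangle. We also solve the same problem for Fuchsian groups, where the minimum is $1.2474\ldots$, and for groups quasi-isometric to a planar graph. In particular, we compute the minimal growth rates of both $(2,3,7)$ triangle groups.
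\end{abstract}

\maketitle

\section{Introduction}

A basic question about a group of exponential growth is how slowly it can be made to grow by changing its generators. Given a group $\Gamma$ and a finite generating set $S$, write
\[
\omega(\Gamma,S)=\lim_{k\to\infty}\#\{g\in\Gamma:|g|\le k\}^{1/k},\qquad \Omega(\Gamma)=\inf_S\omega(\Gamma,S),
\]
where $|g|$ is the word length. The inequality $\Omega(\Gamma)>1$ is known for large classes of groups, but sharp bounds and exact values are rare; see de la Harpe's survey \cite{dlH} and the recent papers \cite{BB,FKT}.

In this paper we find the sharp bound for discrete groups of isometries of the hyperbolic plane $\HH$. The corresponding problem for area was solved by Siegel \cite{Si}. The extremal group there is $\Delta(2,3,7)$, generated by the reflections in the sides of a triangle with angles $\pi/2,\pi/3,\pi/7$. Among Fuchsian groups it is the rotation subgroup $\Delta^+(2,3,7)$.

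For growth, the answer was known in two special situations. Hironaka \cite{Hi} treated the reflection groups of compact Coxeter polygons \emph{with their Coxeter generators}. She proved that the smallest growth rate among them is that of $\Delta(2,3,7)$, which is Lehmer's number $\lambda_L=1.17628\ldots$, the largest root of
\[
x^{10}+x^9-x^7-x^6-x^5-x^4-x^3+x+1.
\]
Bucher and de la Harpe \cite{BH}, Mann \cite{Ma}, and Bucher and Talambutsa \cite{BT} treated arbitrary generators of groups \emph{which split as an amalgam or an HNN extension}. In this way one knows, for instance, that $\Omega({\rm PSL}(2,\Z))=\sqrt2$ and $\Omega({\rm PGL}(2,\Z))=1.3247\ldots$. Cocompact triangle groups do not split, so these methods do not reach them.

In general, the theorems of Besson, Courtois and Gallot \cite{BCG} and of Breuillard and Fujiwara \cite{BF} give a common lower bound larger than $1$, but not the best one. The inequality $\Omega\ge1+2\beta_1^{(2)}$ of Lyons, Pichot and Vassout \cite{LPV} gives $43/42$ for $\Delta(2,3,7)$. Fujiwara and Sela \cite{FS} proved that $\Omega$ is attained in every non-elementary hyperbolic group, by an argument which does not identify the minimizer.

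Our main result is the following. Throughout, generating sets are finite and symmetric, and do not contain the identity.

\begin{thm}\label{main:1}
Let $\Gamma<\Isom(\HH)$ be a non-elementary discrete group with generating set $S$. If $S$ consists of the reflections in the sides of a triangle with angles $\pi/2,\pi/3,\pi/7$, then $\omega(\Gamma,S)=\lambda_L$. In every other case
\[
\omega(\Gamma,S)\ge 2^{1/4}=1.18920\ldots.
\]
In particular $\Omega(\Delta(2,3,7))=\lambda_L$.
\end{thm}

For groups which preserve orientation the constant is different. Let $\lambda_F=1.24741\ldots$ be the largest root of $x^{12}-x^{10}-x^8+x^6-x^4-x^2+1$.

\begin{thm}\label{main:2}
Let $\Gamma<{\rm PSL}(2,\R)$ be a non-elementary Fuchsian group with generating set $S$. If $S=\{x,y,y^{-1}\}$, where $x$ and $y$ are rotations of orders $2$ and $3$ about the corresponding vertices of a triangle with angles $\pi/2,\pi/3,\pi/7$, then $\omega(\Gamma,S)=\lambda_F$. In every other case
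\[
\omega(\Gamma,S)\ge 2^{1/3}=1.25992\ldots.
\]
In particular $\Omega(\Delta^+(2,3,7))=\lambda_F$.
\end{thm}

In both theorems the growth rate of the exceptional set comes from known growth series. What is new is the bound for all other generating sets. Theorem \ref{main:1} extends to every group of exponential growth which is quasi-isometric to a planar graph; see Corollary \ref{cor:planar}.

We bound growth from below by finding short words which act on an arc of $\partial\HH$ as monotone maps with disjoint images. The main tool, Proposition \ref{prop:pair}, says that any two hyperbolic or parabolic elements of a discrete group with different fixed points have this property, up to taking inverses. This is the exact analogue of a known fact about trees \cite[Lemma 12]{BT}. The versions for negatively curved spaces in \cite{BCG,BF} require powers or large translation lengths, and either would destroy the constants. The proposition forces almost all short words in a slowly growing generating set to have finite order, and we then classify the configurations in which this happens.

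Section \ref{sec:def} fixes the notation and lists the known results that we use. Section \ref{sec:free} constructs free semigroups, and Section \ref{sec:mirrors} studies small triangles bounded by mirrors. Theorems \ref{main:1} and \ref{main:2} are proved in Sections \ref{sec:lehmer} and \ref{sec:fuchs}. Section \ref{sec:app} contains examples and applications.

\section{Basic definitions}\label{sec:def}

Our reference for hyperbolic trigonometry and discrete groups is \cite{Be}. A subgroup of $\Isom(\HH)$ is \emph{non-elementary} if it has no finite orbit in $\HH\cup\partial\HH$. Two lines \emph{meet} if they have a common point in $\HH$, and all triangles are compact.

\medskip
\noindent
{\sc Translations:} For brevity, a \emph{translation} is an orientation preserving isometry which is hyperbolic or parabolic. Its fixed set $\Fix(g)\subset\partial\HH$ has one or two points. Every other non-trivial orientation preserving isometry is a \emph{rotation}, and in a discrete group rotations have finite order. A rotation of order $2$ is a \emph{half-turn}. An orientation reversing isometry is a reflection, or else its square is a translation. We use the same letter for a reflection and its line. The product of two different reflections is a rotation if the lines meet, and a translation otherwise.

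\medskip
\noindent
{\sc Discreteness:} Two translations $g,h$ in a discrete group have equal or disjoint fixed sets \cite[\S5.1]{Be}. In the second case they generate a non-elementary group, and J{\o}rgensen's inequality \cite{Jo} gives
\begin{equation}\label{eq:jorg}
|\tr^2g-4|+|\tr[g,h]-2|\ge1.
\end{equation}
By Siegel's theorem \cite{Si}, every Fuchsian group has coarea at least $\pi/21$. Hence no discrete group contains $\Delta(2,3,7)$ properly.

\medskip
\noindent
{\sc The numbers $\tau_n$:} For $n\ge7$, let $\tau_n$ be the growth rate of the triangle reflection group $\Delta(2,3,n)$ with its Coxeter generators. Then $\tau_7=\lambda_L$ \cite{Hi} and $\tau_8=1.2303\ldots$ (see \cite{KL}). Moreover, $\tau_n$ is non-decreasing in $n$ \cite[Theorem A]{Te}.

\medskip
\noindent
{\sc The numbers $\sigma_n$:} For $n\ge7$, let $\mathcal X_n$ be the graph of the tessellation of $\HH$ by regular $n$-gons, three at each vertex, and let $\sigma_n$ be its growth rate. By Floyd and Plotnick \cite{FP} (see also \cite[\S1]{BC}), its growth series is a quotient of two polynomials. The numerator has positive coefficients, and the denominator is
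\[
\begin{cases}
1-(t+\cdots+t^{w-1})+t^w&\text{if }n=2w,\\
1-(t+\cdots+t^{2w-1})+2t^w+t^{2w}&\text{if }n=2w+1.
\end{cases}
\]
Thus $\sigma_7=\lambda_F^2=1.5560\ldots$. For $n\ge8$ and $0<t<1$ the denominator is at most $1-t-t^2-t^3+t^4$, which is negative at $t=5/8$. Therefore
\begin{equation}\label{eq:sigma}
\sigma_n>8/5>2^{2/3}\qquad\text{for all }n\ge8.
\end{equation}

\section{Free semigroups}\label{sec:free}

In this section $\Gamma$ is a non-elementary discrete group with generating set $S$, and $\omega=\omega(\Gamma,S)$. We begin with the usual ping-pong estimate; compare \cite{BT}.

\begin{lem}\label{lem:count}
Let $J\subset\partial\HH$ be an arc, and let $(f_i)$ be a family of at least two elements of $\Gamma$ such that the arcs $f_i(J)$ are pairwise disjoint and contained in $J$. If $0<t<1$ and $\sum_it^{|f_i|}\ge1$, then $\omega\ge1/t$.
\end{lem}

\begin{proof}
Take two different positive words in the $f_i$ and cancel their common prefix. If both remainders are non-empty, they send $J$ to disjoint sets. If one is empty, the other sends $J$ to a proper subset of $J$. So the two words represent different elements, and
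\[
\sum_{g\in\Gamma}t^{|g|}\ge\sum_{k\ge0}\Big(\sum_it^{|f_i|}\Big)^k=\infty.
\]
The series on the left would converge if $\omega<1/t$.
\end{proof}

\begin{prop}\label{prop:pair}
Let $g,h$ be translations in a discrete group, with $\Fix(g)\ne\Fix(h)$. After possibly replacing one of them by its inverse, there is an open arc $J$ such that $g(J)$ and $h(J)$ are disjoint subsets of $J$.
\end{prop}

\begin{proof}
The fixed sets are disjoint. We identify $\partial\HH$ with $\R\cup\{\infty\}$, conjugate freely in ${\rm PGL}(2,\R)$, and take $J=(0,\infty)$.

Suppose first that one of the elements, say $h$, is parabolic. We may assume that $h(\xi)=\xi\pm1$ and that $0$ is the attracting or the only fixed point of $g$. Then
\[
g=\begin{pmatrix}\lambda^{-1}&0\\p&\lambda\end{pmatrix},\qquad\lambda\ge1,\quad p\ne0.
\]
Conjugating by $\xi\mapsto-\xi$ and inverting $h$ if necessary, we get $p>0$ and $h(\xi)=\xi+1$. Since $\tr[h,g]-2=p^2$, inequality \eqref{eq:jorg} for the pair $(h,g)$ gives $p\ge1$. Thus $g(J)=(0,1/(\lambda p))\subset(0,1)$, while $h(J)=(1,\infty)$.

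Now suppose that both are hyperbolic. Let $g^+,h^+$ be the attracting fixed points and $g^-,h^-$ the repelling ones. Let $\kappa$ be the cross-ratio which equals $h^-/g^-$ when $g^+=0$ and $h^+=\infty$. Inverting $h$ changes $\kappa$ into $1-\kappa$, so we may assume that $\kappa\ge1/2$. Normalize so that $g^+=0$, $h^+=\infty$, $g^-=-1$ and $h^-=-\kappa$. Then there are $u,v>0$ such that
\[
g(\xi)=\frac{\xi}{u\xi+1+u},\qquad h(\xi)=(1+v)\xi+\kappa v.
\]
We have $g(J)=(0,1/u)$ and $h(J)=(\kappa v,\infty)$, so it suffices to prove that $\kappa uv\ge1$. With matrices of determinant one, a direct computation gives
\[
\tr^2g-4=\frac{u^2}{1+u},\qquad\tr^2h-4=\frac{v^2}{1+v},\qquad
\tr[g,h]-2=\frac{\kappa(\kappa-1)u^2v^2}{(1+u)(1+v)}.
\]
Assume that $\kappa uv<1$, and put $w=\min\{u,v\}$. From $\kappa\ge1/2$ we get $w^2<2$ and $|\kappa-1|\le\kappa$. For one of the pairs $(g,h)$, $(h,g)$, the left-hand side of \eqref{eq:jorg} is then smaller than
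\[
\frac{w^2}{1+w}+\frac1{(1+w)^2}=1-\frac{w(2-w^2)}{(1+w)^2}<1.
\]
This is a contradiction.
\end{proof}

We will use the proposition through the following consequences.

\begin{cor}\label{cor:short}
Assume that $\omega<2^{1/k}$ for some integer $k\ge3$. Then:
\begin{enumerate}[{\rm(a)}]
\item All translations of word length at most $k$ have the same fixed set.
\item If $s_1,\ldots,s_j\in S$, $j\le k$, and $\langle s_1,\ldots,s_j\rangle$ contains a rotation of order at least $3$, then $s_1\cdots s_j$ is not a translation.
\item No translation has word length at most $2$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Otherwise Proposition \ref{prop:pair} and Lemma \ref{lem:count}, with $t=2^{-1/k}$, give $\omega\ge2^{1/k}$.

\medskip\noindent
(b) Suppose that $g=s_1\cdots s_j$ is a translation, and let $p_i=s_1\cdots s_i$. The element $p_i^{-1}gp_i$ is a cyclic permutation of the word, so by (a) its fixed set is $\Fix(g)$. Hence every $p_i$, and so every $s_i$, preserves $\Fix(g)$. But a rotation of order at least $3$ preserves no set of one or two points of $\partial\HH$.

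\medskip\noindent
(c) Let $g$ be such a translation. As $\Gamma$ is non-elementary, some $s\in S$ does not preserve $\Fix(g)$. Apply Proposition \ref{prop:pair} to $g$ and $sgs^{-1}$. For $t=2^{-1/3}$ we have $t^2+t^4>1$, so Lemma \ref{lem:count} gives $\omega\ge2^{1/3}$, a contradiction.
\end{proof}

\section{Triangles of mirrors}\label{sec:mirrors}

Here we translate conditions such as Corollary \ref{cor:short}(b) into inequalities between angles, and we solve these inequalities in discrete groups. The estimates are in the spirit of Knapp \cite{Kn} and of \cite[Chapter 11]{Be}. We prove the forms that we need.

\medskip
\noindent
{\sc The number $\delta$:} For a triangle $T$ with angles $\alpha,\beta,\gamma$, put
\[
\delta(T)=\cos^2\alpha+\cos^2\beta+\cos^2\gamma+2\cos\alpha\cos\beta\cos\gamma-1.
\]
We call $|\cos\alpha|,|\cos\beta|,|\cos\gamma|$ the \emph{cosines} of $T$. Let $d$ be the length of the side between the angles $\alpha$ and $\beta$, and let $h$ be the distance from the vertex with angle $\alpha$ to the line of the opposite side. The second law of cosines and the relation $\sinh h=\sinh d\,\sin\beta$ give
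\begin{equation}\label{eq:delta}
\delta(T)=\sin^2\alpha\,\sin^2\beta\,\sinh^2d=\sin^2\alpha\,\sinh^2h>0.
\end{equation}
For rotations $x,y$ whose centres are at distance $d>0$, write $X=\frac12|\tr x|$, $Y=\frac12|\tr y|$ and
\[
\delta(x,y)=(1-X^2)(1-Y^2)\sinh^2d.
\]
If $a,b,c$ are the reflections in the sides of $T$, and $x=ab$, $y=bc$, then $X,Y$ are the cosines at the ends of the side $b$, and $\delta(x,y)=\delta(T)$.

\begin{lem}\label{lem:rot}
Let $x,y$ be rotations with different centres. If neither $xy$ nor $x^{-1}y$ is a translation, then $\delta(x,y)<(X-Y)^2$.
\end{lem}

\begin{proof}
Place the centres at $i$ and $e^di$ in the upper half-plane, so that
\[
x=\begin{pmatrix}\cos\alpha&\sin\alpha\\-\sin\alpha&\cos\alpha\end{pmatrix},\qquad
y=\begin{pmatrix}\cos\beta&e^d\sin\beta\\-e^{-d}\sin\beta&\cos\beta\end{pmatrix}.
\]
Then $\frac12\tr(x^{\pm1}y)=\cos\alpha\cos\beta\mp\sin\alpha\sin\beta\cosh d$. Neither product is the identity, so both are rotations, and both numbers have modulus less than $1$. This says that
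\[
XY+\sqrt{(1-X^2)(1-Y^2)+\delta(x,y)}<1.
\]
It remains to note that $(1-XY)^2-(1-X^2)(1-Y^2)=(X-Y)^2$.
\end{proof}

\noindent
{\sc Mirrors:} Fix a discrete group. A \emph{mirror} is the line of one of its reflections. The mirrors form a locally finite family, invariant under the group. A point has \emph{order} $n$ if exactly $n$ mirrors pass through it, and then consecutive ones make an angle $\pi/n$. A \emph{mirror triangle} is a triangle whose sides lie on mirrors.

\medskip
For $n\ge3$, let $m$ be the least positive integer with $1/m+1/n<1/2$, and put $d_n=\cos^2(\pi/m)-\sin^2(\pi/n)$. Explicitly,
\[
d_3=d_7=0.0617\ldots,\qquad d_4=d_5=0.1545\ldots,\qquad d_6=\tfrac14,
\]
and $d_n=\cos^2(\pi/n)-\frac34$ for $n\ge7$.

\begin{lem}\label{lem:vertex}
If a mirror is at distance $h>0$ from a point $P$ of order $n\ge3$, then $\sin^2(\pi/n)\sinh^2h\ge d_n$.
\end{lem}

\begin{proof}
We may assume that the mirror, say $c$, is closest to $P$ among those which miss $P$. We must show that $\cosh h\,\sin(\pi/n)\ge\cos(\pi/m)$, so we may also assume that $\cosh h\,\sin(\pi/n)<1$. Let $Q$ be the foot of the perpendicular from $P$ to $c$. A ray from $P$ making an angle $\pi/n$ with $PQ$ then meets $c$ at a point $V$. The angle $\psi$ of the right triangle $PQV$ at $V$ satisfies
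\[
\cos\psi=\cosh h\,\sin(\pi/n).
\]

The rotations through $\pm2\pi/n$ about $P$ belong to the group. One of them sends $c$ to a mirror $c'$ which is symmetric to $c$ with respect to the line $PV$. Thus $c$ and $c'$ meet at $V$, and the angle between them which contains $P$ equals $2\psi$. A mirror through $V$ which enters this angle must be the line $PV$, since any other would miss $P$ and be closer to $P$ than $c$. So $2\psi$ equals $\pi/k$ or $2\pi/k$, where $k$ is the order of $V$. In both cases $\psi=\pi/m'$ for an integer $m'$. The angle sum of $PQV$ gives $1/m'+1/n<1/2$, and hence $m'\ge m$.
\end{proof}

\begin{lem}\label{lem:list}
Let $T$ be a mirror triangle and $\delta=\delta(T)$. Then $\delta\ge d_3$. If $\delta<1/4$, then every cosine $X$ of $T$ satisfies one of the following:
\begin{enumerate}[{\rm(i)}]
\item $X=0$ or $X=1/2$;
\item $X=\cos(2\pi/7)$, and $\delta>0.2$;
\item $X=\cos(\pi/4)$ or $X=\cos(\pi/5)$, and $\delta>0.154$;
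\item $X=\cos(\pi/n)$ with $n\ge7$, and $\delta\ge X^2-3/4$.
\end{enumerate}
\end{lem}

\begin{proof}
A vertex of order $2$ has cosine $0$. If a vertex has order $n\ge3$ and angle $k\pi/n$, then \eqref{eq:delta} and Lemma \ref{lem:vertex} give
\[
\delta\ge\frac{\sin^2(k\pi/n)}{\sin^2(\pi/n)}\,d_n\ge d_n\ge d_3.
\]
Such a vertex exists, which proves the first claim.

Assume that $\delta<1/4$. If $k\in\{1,n-1\}$, the values of $d_n$ give (i), (iii) or (iv). If $2\le k\le n-2$, then $\delta\ge4\cos^2(\pi/n)\,d_n$. This exceeds $0.3$ for $n=4,5,6$ and for $n\ge8$, so $n=7$. For $k=3,4$ the displayed bound exceeds $0.31$. Hence $k=2$ or $5$, and the bound is $0.2004\ldots$, which gives (ii).
\end{proof}

\begin{cor}\label{cor:gap}
Let $T$ be a mirror triangle with $\delta=\delta(T)<1/4$, and let $X<Y$ be two of its cosines with $\delta<(Y-X)^2$. Then either $X=0$, or else $X=1/2$ and $Y=\cos(\pi/n)$ for some $n\ge7$.
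\end{cor}

\begin{proof}
We have $X+\sqrt\delta<Y<1$ and $\sqrt\delta>0.248$. If $X$ were as in (ii), (iii) or (iv), then $X+\sqrt\delta$ would exceed $0.62+0.44$, $0.70+0.39$ or $0.90+0.24$, respectively. So $X\in\{0,1/2\}$. If $X=1/2$ and $Y$ were as in (ii) or (iii), we would get $0.81>Y>0.5+0.39$. Thus $Y$ is as in (iv).
\end{proof}

\section{The smallest growth rate}\label{sec:lehmer}

Throughout this section $\Gamma$ is a non-elementary discrete group and $S$ is a generating set with $\omega(\Gamma,S)<2^{1/4}$. Thus Corollary \ref{cor:short} holds with $k=4$. We will determine $S$ in three steps.

\begin{lem}\label{lem:inv}
The set $S$ consists of reflections whose lines meet pairwise, together with at most one half-turn.
\end{lem}

\begin{proof}
Let $x\in S$. By Corollary \ref{cor:short}(c), neither $x$ nor $x^2$ is a translation, so $x$ is a rotation or a reflection. Suppose that it is a rotation of order at least $3$. Some $s\in S$ moves its centre, and $y=sxs^{-1}$ has $|\tr y|=|\tr x|$. By Lemma \ref{lem:rot}, one of the words $x^{\pm1}sxs^{-1}$ is a translation. This contradicts Corollary \ref{cor:short}(b).

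Finally, the product of two different half-turns, or of two reflections whose lines do not meet, would be a translation of word length at most $2$.
\end{proof}

In the presence of a half-turn, Corollary \ref{cor:short} does not give a contradiction by itself. We use instead an infinite family of maps of one arc.

\begin{prop}\label{prop:half}
The set $S$ contains no half-turn.
\end{prop}

\begin{proof}
Suppose that $z\in S$ is a half-turn with centre $O$. Since $\Gamma$ does not fix $O$, some reflection $s\in S$ misses $O$. Let $A$ be the line through $O$ perpendicular to $s$, and let $h$ be the distance from $O$ to $s$. Then $g=sz$ is a glide reflection along $A$, and $g^2$ is a translation with axis $A$ and word length at most $4$.

By Corollary \ref{cor:short}(a), any other reflection in $S$ which misses $O$ would also be perpendicular to $A$, and then it would not meet $s$. So all other reflections in $S$ pass through $O$. One of them, say $s'$, does not preserve $A$, because $\Gamma$ does not. The lines $s$ and $s'$ meet, and they are not perpendicular because $s'\ne A$. Hence $ss'$ is a rotation of order at least $3$.

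Now $s''=zs'$ is the reflection in the line perpendicular to $s'$ at $O$. By Corollary \ref{cor:short}(b), the element $ss''=szs'$ is not a translation, so $s''$ meets $s$. Therefore $s,s',s''$ bound a mirror triangle $T$ with a right angle at $O$.

Let $\alpha\ge\beta$ be the acute angles of $T$. Let $r\in\{s',s''\}$ be the side joining $O$ to the vertex with angle $\alpha$, and let $\varphi$ be the angle at $O$ between this side and the altitude. We have $\cos\alpha=\cosh h\,\sin\varphi$ and $\cos\beta=\cosh h\,\cos\varphi$. Put
\[
\nu=\tan\varphi=\frac{\cos\alpha}{\cos\beta}\in(0,1],\qquad\mu=e^{-2h}.
\]
By \eqref{eq:delta}, the number $\delta=\delta(T)$ equals $\sinh^2h$, so $\mu+\mu^{-1}=2+4\delta$. There are two cases.

\medskip
\noindent
{\sc Case 1:} $\delta\ge1/8$. Then $\mu\le1/2$ and $\nu^2\le1$.

\medskip
\noindent
{\sc Case 2:} $\delta<1/8$. By Lemma \ref{lem:list}, each of $\alpha,\beta$ is $\pi/3$ or at most $\pi/7$. Since $\delta=\cos^2\alpha+\cos^2\beta-1$ lies in $(0,1/8)$, we must have $\alpha=\pi/3$ and $\beta\le\pi/7$. Thus $\nu^2\le1/3$. Moreover $\delta\ge d_3>9/160$, which gives $\mu\le5/8$.

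\medskip
Use the disc model centred at $O$, with the altitude pointing in the direction $0$ and the side $r$ in the direction $\varphi$. Give the boundary point $e^{i\theta}$ the coordinate $\xi=\nu^{-1}\tan(\theta/2)$. The glide reflection $g$ multiplies $\tan(\theta/2)$ by $-\mu$, and $r$ sends $\theta$ to $2\varphi-\theta$. So
\[
g(\xi)=-\mu\xi,\qquad r(\xi)=\frac{1-\xi}{1+\nu^2\xi}.
\]
Let $J=(-\frac25,\frac14)$. Then $r(J)=(p,q)$, where $p=3/(4+\nu^2)$ and $q=7/(5-2\nu^2)$. In Case 1 we have $p\ge3/5$ and $q\le7/3$. In Case 2 we have $p\ge9/13$ and $q\le21/13$. Together with the bounds for $\mu$, this gives in both cases
\begin{equation}\label{eq:three}
\mu^2q<p,\qquad\mu^3q<\tfrac25,\qquad\mu^4q<\tfrac14.
\end{equation}

For $k\ge3$ let $f_k=g^kr$, so that $f_k(J)=(-\mu)^k\cdot(p,q)$. By the last two inequalities in \eqref{eq:three}, these intervals lie in $J$. They are pairwise disjoint: indices of different parity give intervals on different sides of $0$, and for indices of equal parity we use the first inequality. Moreover $f_k$ is $(sz)^ks'$ or $(sz)^{k-1}ss'$, so $|f_k|\le2k+1$. For $t=2^{-1/4}$ we get
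\[
\sum_{k\ge3}t^{|f_k|}\ge\frac{t^7}{1-t^2}>\frac{0.297}{0.293}>1.
\]
Lemma \ref{lem:count} gives $\omega(\Gamma,S)\ge2^{1/4}$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:237}
Any three lines of $S$ without a common point bound a triangle with angles $\pi/2,\pi/3,\pi/7$.
\end{prop}

\begin{proof}
The three lines $a,b,c$ meet pairwise, so they bound a mirror triangle $T$. Some angle of $T$ is not right, so $\langle a,b,c\rangle$ contains a rotation of order at least $3$. Put $x=ab$ and $y=bc$. Then $xy=ac$ is a rotation, and $x^{-1}y=babc$ is not a translation by Corollary \ref{cor:short}(b). Hence Lemma \ref{lem:rot} applies. The same holds after any permutation of $a,b,c$, so the cosines $X\le Y\le Z$ of $T$ satisfy
\[
\sqrt{\delta(T)}<Y-X,\qquad\sqrt{\delta(T)}<Z-Y.
\]
Adding these gives $\delta(T)<1/4$. Since $Y>0$, Corollary \ref{cor:gap} gives $Y=1/2$ and $Z=\cos(\pi/n)$ with $n\ge7$. Then $X=0$ by Lemma \ref{lem:list}. So $T$ has a right angle, and its other two angles, being acute, are $\pi/3$ and $\pi/n$.

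Finally $\tau_n\le\omega(\Gamma,S)<2^{1/4}<\tau_8$, which forces $n=7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:1}]
The exceptional set has growth rate $\tau_7=\lambda_L$. Conversely, assume that $\omega(\Gamma,S)<2^{1/4}$. By Lemma \ref{lem:inv} and Proposition \ref{prop:half}, $S$ consists of reflections which meet pairwise. They have no common point, so three of them, $a,b,c$, bound a triangle $T$ as in Proposition \ref{prop:237}. Name them so that the vertices $P_2=a\cap b$, $P_3=b\cap c$, $P_7=c\cap a$ have angles $\pi/2,\pi/3,\pi/7$.

By Siegel's theorem $\Gamma=\langle a,b,c\rangle$. Hence the mirrors of $\Gamma$ cut $\HH$ into tiles, which are the images of $T$. Every mirror triangle is a union of tiles, so one with the same angles as $T$, and thus the same area, is itself a tile.

Suppose that $S$ contains a fourth reflection $s$. If $s$ misses $P_i$, then by Proposition \ref{prop:237} it bounds, with the two sides of $T$ through $P_i$, a tile $T_i\ne T$ with vertex $P_i$. The tile $T_2$ is the image of $T$ under $a$, $b$ or $ab$, and these preserve both lines $a$ and $b$. For $i=3,7$ the tile $T_i$ has an acute angle at $P_i$, so it is the tile opposite to $T$ at $P_i$. As $i$ is odd, it is the image of $T$ under a reflection which interchanges the two lines. We conclude:
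\begin{enumerate}[$\circ$]
\item if $s$ misses $P_2$, it makes the angle $\pi/3$ with $b$ and the angle $\pi/7$ with $a$;
\item if $s$ misses $P_3$, it makes the angle $\pi/7$ with $b$, and it meets $c$ on the extension of the segment $P_7P_3$ beyond $P_3$;
\item if $s$ misses $P_7$, it makes the angle $\pi/3$ with $a$, and it meets $c$ on the extension of the segment $P_3P_7$ beyond $P_7$.
\end{enumerate}
Any two of these conclusions are incompatible. So $s$ contains two vertices of $T$, and it is one of $a,b,c$. This contradiction shows that $S=\{a,b,c\}$.
\end{proof}

\section{Fuchsian groups}\label{sec:fuchs}

We first estimate the growth of two natural generating sets of $\Delta^+(2,3,n)$. Take a triangle with angles $\pi/2,\pi/3,\pi/n$, where $n\ge7$. Let $x$ be the half-turn about the first vertex, and let $\rho$ be a rotation of order $3$ about the second. Put
\[
S_n=\{x,\rho^{\pm1}\},\qquad S_n'=\{x,(x\rho)^{\pm1}\}.
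\]

\begin{lem}\label{lem:two}
The growth rate of $\Delta^+(2,3,n)$ with respect to $S_n$ is $\sqrt{\sigma_n}$. With respect to $S_n'$ it is larger than $2^{1/3}$.
\end{lem}

\begin{proof}
The group acts simply transitively on the oriented edges of $\mathcal X_n$. The rotation $\rho$ generates the stabilizer of a vertex $v$, and $x$ reverses an edge at $v$. If $gv$ is at graph distance $k$ from $v$, then by following a shortest path we can write
\begin{equation}\label{eq:path}
g=\rho^{j}(x\rho^{\varepsilon_1})\cdots(x\rho^{\varepsilon_k})\rho^{j'},\qquad\varepsilon_i=\pm1,\quad j,j'\in\{0,\pm1\}.
\end{equation}
So the $S_n$-length of $g$ is at most $2k+2$. It is at least $2k-1$, because a shortest word for $g$ contains at least $k$ letters $x$, no two of them adjacent. This proves the first claim.

Now put $y=x\rho$, so that $x\rho^{-1}=xy^{-1}x$. Suppose that the sequence $(\varepsilon_i)$ changes sign $N$ times. After cancelling the subwords $xx$ in \eqref{eq:path}, we see that the $S_n'$-length of $g$ is at most $k+N+6$. Since $N\le k$, the growth rate is at least $\sqrt{\sigma_n}$. By \eqref{eq:sigma}, this is enough for $n\ge8$.

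Let $n=7$. The sizes of spheres in $\mathcal X_7$ are submultiplicative, so there are at least $\sigma_7^k$ vertices at distance $k$ from $v$. Choose an expression \eqref{eq:path} for each of them. The vertex is determined by $j$ and $(\varepsilon_i)$, and the number of such data with $N>7k/8$ is at most
\[
6\sum_{i\le k/8}\binom ki\le6\,\big(8\cdot7^{-7/8}\big)^k<6\cdot1.46^k.
\]
Since $\sigma_7>1.556$, for large $k$ at least $\sigma_7^k/2$ elements have $S_7'$-length at most $15k/8+6$. Therefore the growth rate is at least $\sigma_7^{8/15}>1.265>2^{1/3}$.
\end{proof}

\begin{prop}\label{prop:fuchs}
Let $\Gamma$ be a non-elementary Fuchsian group with $\omega(\Gamma,S)<2^{1/3}$. Then $S$ consists of rotations. Any two of them with different centres form, together with their inverses, a set of the form $S_7$.
\end{prop}

\begin{proof}
Corollary \ref{cor:short} holds with $k=3$, and by its item (c) the generators are rotations. Let $x,y\in S$ have different centres. Write $X=\frac12|\tr x|$, $Y=\frac12|\tr y|$ and $\delta=\delta(x,y)$, and assume that $X\le Y$. By item (c) and Lemma \ref{lem:rot},
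\begin{equation}\label{eq:len2}
\sqrt\delta<Y-X.
\end{equation}
In particular $Y>0$, so $y$ has order at least $3$. By item (b), the words $x^{\pm1}y^2$ are not translations. The rotation $y^2$ has $\frac12|\tr y^2|=Y'$, where $Y'=|2Y^2-1|$, and $\delta(x,y^2)=4Y^2\delta$. So Lemma \ref{lem:rot} also gives
\begin{equation}\label{eq:len3}
2Y\sqrt\delta<|X-Y'|.
\end{equation}

We claim that $\delta<1/4$. If $Y'\le Y$, then $|X-Y'|\le Y$ and the claim follows from \eqref{eq:len3}. Otherwise $Y'=1-2Y^2$, because $2Y^2-1<Y$. Using $\sqrt\delta<Y$, we then get $2\delta<2Y\sqrt\delta<1-2Y^2<1-2\delta$, and the claim follows again.

Let $b$ be the reflection in the line through the two centres. Then $a=xb$ and $c=by$ are reflections. The group $\langle a,b,c\rangle$ contains $\langle x,y\rangle$ with index two, so it is discrete. Since $ac=xy$ is a rotation, the lines $a,b,c$ bound a mirror triangle $T$ of this group. It has $\delta(T)=\delta$, and its cosines are $X$, $Y$ and $Z=\frac12|\tr xy|$.

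By \eqref{eq:len2}, Corollary \ref{cor:gap} applies to $X$ and $Y$. Suppose that $X=1/2$ and $Y=\cos(\pi/n)$ with $n\ge7$, and put $\eta=Y^2-3/4>0$. Lemma \ref{lem:list} gives $\delta\ge\eta$, so \eqref{eq:len3} gives $2Y\sqrt\eta<2\eta$. This means $Y^2<\eta$, which is false. Hence $X=0$, and $x$ is a half-turn.

Now $\delta=Y^2+Z^2-1$, so $Z>0$. The square of \eqref{eq:len3} reduces to $2YZ<1$, that is, to $\delta<(Y-Z)^2$. By Corollary \ref{cor:gap}, we have $\{Y,Z\}=\{1/2,\cos(\pi/n)\}$ for some $n\ge7$. Thus $T$ has angles $\pi/2,\pi/3,\pi/n$. If $Y=1/2$, then $\{x,y^{\pm1}\}$ is $S_n$ with $\rho=y$. If $Z=1/2$, it is $S_n'$ with $\rho=xy$. The growth rate of this subset of $S$ is less than $2^{1/3}$, so Lemma \ref{lem:two} and \eqref{eq:sigma} leave only $S_7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:2}]
By Lemma \ref{lem:two}, the set $S_7$ has growth rate $\sqrt{\sigma_7}=\lambda_F$. Conversely, assume that $\omega(\Gamma,S)<2^{1/3}$. The generators have no common fixed point, so by Proposition \ref{prop:fuchs} they include a set $S_7=\{x,\rho^{\pm1}\}$.

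Let $s\in S$. By the same proposition, $s$ has order $3$ if its centre is not that of $x$, and it has order $2$ if its centre is not that of $\rho$. So either $s$ has order $3$ and the centre of $\rho$, or it has order $2$ and the centre of $x$. Therefore $S=S_7$.
\end{proof}

\section{Examples and applications}\label{sec:app}

\subsection{Groups quasi-isometric to planar graphs}
Although growth rates are not quasi-isometry invariants, Theorem \ref{main:1} holds in a class of groups which is closed under quasi-isometry.

\begin{cor}\label{cor:planar}
Let $G$ be a finitely generated group of exponential growth which is quasi-isometric to a planar graph. For every generating set $S$, either $\omega(G,S)=\lambda_L$ or $\omega(G,S)\ge2^{1/4}$. In the first case $G$ has a finite normal subgroup $N$ with $G/N\cong\Delta(2,3,7)$.
\end{cor}

\begin{proof}
By a theorem of MacManus \cite{Mac}, $G$ is virtually a free product of free groups and surface groups. Having exponential growth, it has one end or infinitely many.

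Suppose that it has infinitely many ends. By Stallings' theorem \cite{St}, it is either an amalgam $A*_CB$ with $([A:C]-1)([B:C]-1)\ge2$, or an HNN extension $A*_C$ with $[A:C]\ge2$, where $C$ is finite. For such groups $\Omega(G)\ge2^{1/4}$ by \cite{BH}.

If $G$ has one end, it is virtually the fundamental group of a closed hyperbolic surface. By Nielsen realization \cite{Ke}, it has a finite normal subgroup $N$ such that $G/N$ is a cocompact discrete subgroup of $\Isom(\HH)$. Each ball of $G$ maps onto the corresponding ball of $G/N$, with fibres of size at most $\#N$. So the two growth rates are equal, and Theorem \ref{main:1} applies.
\end{proof}

\subsection{A homology sphere}
Theorem \ref{main:2} also gives the minimal growth rate of a closed $3$-manifold group.

\begin{cor}
The fundamental group $G$ of the Brieskorn homology sphere $\Sigma(2,3,7)$ satisfies $\Omega(G)=\lambda_F$.
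\end{cor}

\begin{proof}
The group $G$ is perfect, and it is the preimage of $\Delta^+(2,3,7)$ in the universal cover of ${\rm PSL}(2,\R)$; see \cite{Mi}. Growth rates do not increase under quotients, so $\Omega(G)\ge\lambda_F$.

Choose lifts of the generators $x,\rho\in S_7$. Together with the centre they generate $G$. Hence the subgroup they generate contains $[G,G]=G$. Now $G$ acts on the universal cover $\R$ of $\partial\HH$. The kernel of $G\to\Delta^+(2,3,7)$ acts faithfully by deck translations, and each generator moves points by a bounded amount. So the ball of radius $k$ in $G$ maps to the ball of radius $k$ for $S_7$ with fibres of size $O(k)$. The lifted generators therefore have growth rate $\lambda_F$.
\end{proof}

\subsection{Two examples}
We finish by showing two limits of our statements.

\begin{example}
The inverse in Proposition \ref{prop:pair} cannot be omitted. In ${\rm PSL}(2,\Z)$, take $g(\xi)=\xi/(\xi+1)$ and $h(\xi)=\xi-1$. The product $gh$ has order $3$, so the semigroup generated by $g$ and $h$ is not free. On the other hand, $g$ and $h^{-1}$ send $(0,\infty)$ to the adjacent arcs $(0,1)$ and $(1,\infty)$.
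\end{example}

\begin{example}
Lehmer's number is not a lower bound in every dimension. The Coxeter group $E_{10}$ acts discretely on hyperbolic $9$-space, and its growth rate with respect to its Coxeter generators is $1.138\ldots$ \cite[Theorem B]{Te}. We do not know whether $\lambda_L$ is still the minimum in dimension three.
\end{example}

\end{document}
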